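\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}

\title[Sharp estimates on gradient Ricci shrinkers]{Sharp heat trace and holomorphic dimension estimates on gradient Ricci shrinkers}
\author{Claude}
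\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Gaussian shrinker uniquely maximizes the heat trace of the drifted Laplacian among complete gradient Ricci shrinkers, and we give the corresponding bound on vector bundles. On a K\"ahler Ricci shrinker of complex dimension $m$, we show that the dimension of the space of holomorphic $(p,0)$-forms of growth order at most $d$, once integrated in $d$, is at most its value on $\C^m$, again with rigidity. For integer $d$ the dimension itself is at most $e$ times the Euclidean one. For functions the factor $e$ can be removed if $d\geq d_0(m)$, or if the volume growth is not Euclidean. None of these results needs a curvature assumption. When the scalar curvature is bounded, we also obtain a sharp estimate for sections of $K_M^{-q}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete K\"ahler manifold of complex dimension $m$, and let $r$ be the distance to a fixed point. For a Hermitian holomorphic bundle $E$ and $d\geq0$, let $\OO_d(E)$ be the space of holomorphic sections with $|u|\leq C(1+r)^d$ for some $C$. For functions we write $\OO_d(M)$. The comparison
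\begin{equation}\label{eq:exact}
\dim\OO_d(M)\leq \dim\OO_d(\C^m)=\binom{m+d}{m},\qquad d\in\N=\{0,1,2,\dots\},
\end{equation}
holds when the bisectional curvature is nonnegative \cite{Ni04,CFYZ06}, and more generally when the holomorphic sectional curvature is nonnegative \cite{Liu16}. For nonnegative Ricci curvature, H.~Wang \cite{HW26} recently obtained the bound $C(m)(1+d)^m$.

This paper concerns gradient Ricci shrinkers, that is, complete connected manifolds $(M^n,g)$ with a function $f$ such that
\begin{equation}\label{eq:soliton}
\Ric+\n\n f=\tfrac12 g .
\end{equation}
The model is the Gaussian shrinker $(\mathbb R^n,g_{\mathrm{flat}},|x|^2/4)$. In the K\"ahler case, Munteanu and Wang \cite{MW14} showed that $\OO_d(M)$ is finite dimensional. He and Ou \cite{HO24a} related this space to the spectrum of $\Delta_f=\Delta-\n_{\n f}$ and proved \eqref{eq:exact} for $d=1$.

In \cite{HO24b}, He and Ou studied operators $L=-\Delta+\n_{\n f}+A$ on a vector bundle $E$, where $A$ is a symmetric endomorphism bounded by $\Lambda$. Let $\mathcal N(\lambda)$ be the number of eigenvalues of $L$ not exceeding $\lambda$. Assuming bounded curvature, they proved
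\[
\mathcal N(\lambda)\leq C\rank(E)(1+\lambda+\Lambda)^{n+1},
\]
with $C$ depending on the geometry. They deduced dimension estimates with exponent $2m+1$ for holomorphic forms and pluri-anticanonical sections. He \cite{He26} later removed the curvature assumption from the spectral estimate and obtained the exponent $n$, or a smaller one under slower volume growth, with an unspecified constant $C(n)$. B.~Wang and J.~Wang \cite{WW26} bounded the heat kernel of $\Delta_f$ on the diagonal by the Gaussian expression times a constant $C(n)$. See \cite{Yan26} for Weyl asymptotics.

Our first result is a spectral estimate with the optimal constant.

\begin{thm}\label{thm:trace}
Let $(M^n,g,f)$ be a complete gradient Ricci shrinker, and let $E\to M$ be a vector bundle with a metric and a compatible connection. Let $A$ be a smooth symmetric endomorphism of $E$ with $A\geq-\Lambda$, and let $L$ be the Friedrichs extension of $-\Delta+\n_{\n f}+A$ in $L^2(e^{-f}dv)$. Then $L$ has discrete spectrum, and for every $t>0$,
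\begin{equation}\label{eq:trace}
\Tr e^{-tL}\leq \rank(E)\,\frac{e^{\Lambda t}}{(1-e^{-t/2})^{n}} .
\end{equation}
Equality holds for $L=-\Delta_f$, $\Lambda=0$ on the Gaussian shrinker, and equality for one value of $t$ forces $M$ to be Gaussian. Consequently, if $D=2(\lambda+\Lambda)>0$, then
\begin{equation}\label{eq:count}
\mathcal N(\lambda)\leq\rank(E)\,\frac{(n+D)^{n+D}}{n^nD^D}\leq \rank(E)\,e^n\Big(1+\frac Dn\Big)^n .
\end{equation}
\end{thm}

For integer $D$, the Gaussian counting number at $D/2$ is $\binom{n+D}{n}$. The middle term of \eqref{eq:count} is at most $\sqrt{8n}\,\rank(E)\binom{n+D}{n}$ by \cite[Ch.~10, Lemma 7]{MS77}. One cannot compare the eigenvalues one by one: for $n\geq3$ the round sphere has $n+2$ eigenvalues below $1$, while the Gaussian shrinker has $n+1$ (compare \cite{Mil18}).

Counting all eigensections cannot give the right exponent for holomorphic sections, which is $m$. For functions on one fixed shrinker, this exponent is implicit in the algebraic structure found by Sun and Zhang \cite{SZ24} (see also \cite{LZ26}), with a constant depending on the shrinker. We prove that the exact Euclidean comparison holds after one integration in the growth order.

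\begin{thm}\label{thm:main}
Let $(M^{2m},g,f)$ be a complete gradient K\"ahler Ricci shrinker, and let $0\leq p\leq m$. Then for every $s>0$,
\begin{equation}\label{eq:main}
\int_0^s\dim\OO_t(\Lambda^{p,0}M)\,dt\leq\int_0^s\dim\OO_t(\Lambda^{p,0}\C^m)\,dt .
\end{equation}
Equality holds for some $s>1$ if and only if $M$ is the Gaussian shrinker $\C^m$.
\end{thm}

\begin{cor}\label{cor:forms}
On a complete gradient K\"ahler Ricci shrinker, for every $d\in\N$,
\[
\dim\OO_d(\Lambda^{p,0}M)\leq\min\Big\{e,\ 1+\frac d{m+1}\Big\}\binom mp\binom{m+d}{m}.
\]
\end{cor}

For functions we can remove the first factor, except for finitely many $d$ in each dimension. We say that $M$ has Euclidean volume growth if balls of radius $R\geq1$ about a fixed point have volume at least $cR^{2m}$ for some $c>0$.

\begin{thm}\label{thm:exact}
There is a constant $d_0(m)$ with the following property. Let $(M^{2m},g,f)$ be a complete gradient K\"ahler Ricci shrinker and let $d\geq1$ be an integer. Suppose that $d\geq d_0(m)$, or that $M$ does not have Euclidean volume growth. Then
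\[
\dim\OO_d(M)\leq\dim\OO_d(\C^m),
\]
with equality if and only if $M$ is the Gaussian shrinker.
\end{thm}

The same method applies to powers of the anticanonical bundle. Let $S$ denote the scalar curvature.

\begin{cor}\label{cor:anti}
Let $(M^{2m},g,f)$ be a complete gradient K\"ahler Ricci shrinker with $\sup S<\infty$. For every integer $q\geq1$ and every real $d\geq0$,
\[
\dim\OO_d(K_M^{-q})\leq\binom{m+D}{m},\qquad D=\Big\lceil\frac{m+1}{m}\big(d+q\sup S\big)\Big\rceil .
\]
Equality holds on $\mathbb{CP}^m$ for $d=0$ and every $q$.
\end{cor}

\begin{remark}
We do not prove \eqref{eq:exact} when $M$ has Euclidean volume growth and $2\leq d<d_0(m)$. In that range our bound is Corollary \ref{cor:forms}. The constant $d_0(m)$ depends on Yokota's gap theorem and is not explicit. For non-integer $d$, the inequality $\dim\OO_d(M)\leq\dim\OO_d(\C^m)$ can fail; see Remark \ref{rem:example}.
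\end{remark}

\begin{remark}
Theorem \ref{thm:trace} is proved by Davies' method \cite{Dav89}, using the logarithmic Sobolev inequality of Li and Wang \cite{LW20} and the time-dependent weight of \cite{WW26}. The new point is a choice of Lebesgue exponents that loses nothing in the Gaussian case. An analogous heat trace bound for self-shrinking surfaces of the mean curvature flow appears in \cite{SW26}.

The holomorphic estimates come from generalized Wronskians. On compact manifolds, the idea of bounding the total vanishing order of a linear system through its jets and a vanishing or semistability theorem is in Datar--Seshadri \cite{DS26} and Lyu--Zhang \cite{LyZ26}. The latter paper covers the compact K\"ahler--Einstein case of Corollary \ref{cor:anti}. We adapt this idea to noncompact shrinkers, where the weight under the flow of $\n f$ replaces the slope. The main difficulty is to control Wronskians at infinity without curvature bounds, and we do this by induction on the order of the jets.
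\end{remark}

The paper is organized as follows. Section \ref{sec:trace} contains the proof of Theorem \ref{thm:trace}. In Section \ref{sec:wronskian} we prove an inequality for Wronskians of homogeneous holomorphic tensors. From it we derive Theorem \ref{thm:main} and Corollaries \ref{cor:forms} and \ref{cor:anti} in Section \ref{sec:dimension}, and Theorem \ref{thm:exact} in Section \ref{sec:exact}.

\section{The heat trace and the counting number}\label{sec:trace}

\subsection{Preliminaries}
We normalize $f$ so that
\begin{equation}\label{eq:identities}
|\n f|^2+S=f,\qquad \Delta f+S=\frac n2,\qquad \Delta_ff=\frac n2-f .
\end{equation}
By \cite{Chen09} we have $S\geq0$, and by \cite{PRS11} $S$ vanishes at some point only if $M$ is Gaussian. Let $o$ be a minimum point of $f$ and let $r$ be the distance to $o$. By \cite{CZ10}, $|2\sqrt f-r|$ is bounded and $\Vol B(o,R)\leq CR^n$. We may therefore define, for $s>0$,
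\[
Z(s)=\int_Me^{-sf}dv,\qquad e^{\mu}=(4\pi)^{-n/2}Z(1),\qquad d\nu=\frac{e^{-f}dv}{Z(1)} .
\]
Li and Wang \cite[Theorem 1]{LW20} proved that for all $\tau>0$ and all compactly supported Lipschitz functions $w$ with $\int w^2dv=1$,
\begin{equation}\label{eq:LSI}
\int w^2\log w^2\,dv\leq\tau\int\big(4|\n w|^2+Sw^2\big)dv-\mu-n-\frac n2\log(4\pi\tau).
\end{equation}

\begin{lem}\label{lem:Z}
For $0<s<1$ we have $Z(s)\leq s^{-n/2}Z(1)$, with equality only if $M$ is Gaussian.
\end{lem}

\begin{proof}
By \eqref{eq:identities}, $\dv(e^{-sf}\n f)=\big(\frac n2-sf-(1-s)S\big)e^{-sf}$. Since $0\leq S\leq f$, we can integrate over $M$ to get
\[
\frac{d}{ds}\big(s^{n/2}Z(s)\big)=s^{\frac n2-1}(1-s)\int_MSe^{-sf}dv .
\]
For $0<s<1$ the right side is positive unless $M$ is Gaussian.
\end{proof}

\subsection{A sharp pointwise bound for the heat semigroup}

\begin{prop}\label{prop:heat}
For all $T>0$, $x\in M$ and $u_0\in L^2(\nu)$,
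\[
|e^{T\Delta_f}u_0|^2(x)\leq(1-e^{-2T})^{-n/2}\exp\Big(\frac{2f(x)}{e^T+1}\Big)\int_M|u_0|^2d\nu .
\]
\end{prop}

\begin{proof}
By positivity, density and exhaustion, it suffices to prove the bound for the solution $u$ of $\pd_tu=\Delta_fu$ on a smooth bounded domain $\Omega$, with Dirichlet boundary condition and nonzero initial value $0\leq u_0\in C_c^\infty(\Omega)$. For $0\leq t<T$ put
\[
\theta=\frac1{e^t+1},\qquad\kappa=\frac1{e^{T+t}-1},\qquad\sigma=\frac{e^{-t}-e^{-T}}{(1-e^{-T})(1+e^{-t})},
\]
and let $p=1/\sigma$ and $\tau=\sigma/(\kappa+\theta)$. Then $\sigma$ decreases from $\frac12$ to $0$, and
\begin{equation}\label{eq:odes}
\theta'=-\theta(1-\theta),\qquad\kappa'=-\kappa(1+\kappa),\qquad\sigma'=-(1-\sigma)(\kappa+\theta).
\end{equation}
In particular $p'/p=(1-\sigma)/\tau$. By \eqref{eq:identities} and \eqref{eq:odes}, the function $y=e^{-\theta f}u$ satisfies
\[
\pd_ty=\Delta y-(1-2\theta)\la\n f,\n y\ra+\Big(\frac n2\theta-\theta^2S\Big)y .
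\]

Let $\Phi(t)=\log\|y\|_{L^p(\Omega,dv)}$ and $w=(e^{-\Phi}y)^{p/2}$, so that $\int w^2dv=1$. Differentiating and integrating by parts, we find
\[
\begin{split}
p\Phi'={}&\frac{1-\sigma}{\tau}\int w^2\log w^2-4(1-\sigma)\int|\n w|^2\\
&-(1-2\theta+p\theta^2)\int Sw^2+\frac n2(1-2\theta+p\theta).
\end{split}
\]
We have $1-2\theta+p\theta^2=1-\sigma+\sigma(p\theta-1)^2\geq1-\sigma$ and $S\geq0$. Hence \eqref{eq:LSI} gives
\begin{equation}\label{eq:Phi}
\Phi'\leq\sigma'\Big(\mu+n+\frac n2\log(4\pi\tau)\Big)+\frac n2\big(\theta+\sigma(1-2\theta)\big).
\end{equation}
From \eqref{eq:odes},
\[
\sigma\frac{\tau'}{\tau}-\kappa=\sigma'+\sigma(1+\kappa-\theta)-\kappa=2\sigma'+\theta+\sigma(1-2\theta).
\]
The right side of \eqref{eq:Phi} is therefore the derivative of
\[
\Psi(t)=\sigma\mu+\frac n2\sigma\log(4\pi\tau)-\frac n2\log(1-e^{-T-t}).
\]
Since $\tau(0)=(1-e^{-T})/(1+e^{-T})$, we have
\[
\begin{gathered}
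\Psi(0)=\frac12\log Z(1)-\frac n4\log(1-e^{-2T}),\\
\lim_{t\to T}\Psi(t)=-\frac n2\log(1-e^{-2T}).
\end{gathered}
\]
Also $\Phi(0)=\log\|u_0\|_{L^2(\nu)}+\frac12\log Z(1)$, and $\Phi(t)\to\log\sup y(\cdot,T)$ as $t\to T$. As $\Phi-\Psi$ is nonincreasing, we conclude that
\[
\sup_\Omega e^{-\theta(T)f}u(\cdot,T)\leq(1-e^{-2T})^{-n/4}\|u_0\|_{L^2(\nu)} .\qedhere
\]
\end{proof}

\subsection{The trace estimate}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
We use the standard domination of semigroups $|e^{-TL}u|\leq e^{\Lambda T}e^{T\Delta_f}|u|$, which follows from Kato's inequality; see \cite[Ch.~VII]{Gun17}. Take $T=t/2$ and put
\[
a=e^{-t/2},\qquad s=\frac{1-a}{1+a},\qquad B(x)=e^{\Lambda t}(1-a^2)^{-n/2}e^{(1-s)f(x)} .
\]
Let $\xi\in E_x$ be a unit vector. By Proposition \ref{prop:heat}, the functional $u\mapsto\la e^{-TL}u(x),\xi\ra$ has squared norm at most $B(x)$ on $L^2(\nu)$. So for any orthonormal basis $\{\varphi_i\}$ of the $L^2(\nu)$ sections,
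\[
\sum_i|e^{-TL}\varphi_i|^2(x)\leq\rank(E)B(x).
\]
Integration against $\nu$ shows that $e^{-TL}$ is a Hilbert--Schmidt operator. Thus the spectrum is discrete, and
\[
\Tr e^{-tL}\leq\rank(E)\,e^{\Lambda t}(1-a^2)^{-n/2}\frac{Z(s)}{Z(1)} .
\]
Since $(1-a^2)s=(1-a)^2$, Lemma \ref{lem:Z} gives \eqref{eq:trace}, with strict inequality unless $M$ is Gaussian. On the Gaussian shrinker the eigenvalues of $-\Delta_f$ are $|\alpha|/2$ for $\alpha\in\N^n$, so equality holds there. Finally,
\[
\mathcal N(\lambda)\leq e^{\lambda t}\Tr e^{-tL}\leq\rank(E)\,a^{-D}(1-a)^{-n},
\]
and the choice $a=D/(n+D)$ gives \eqref{eq:count}.
\end{proof}

\section{Wronskians of holomorphic sections}\label{sec:wronskian}

From now on $(M,g,f)$ is a complete gradient K\"ahler Ricci shrinker and $n=2m$. The vector field $X=\n f$ is real holomorphic and $JX$ is Killing. Since $|X|^2\leq f$, the flow $\phi_t$ of $X$ exists for all time, and
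\begin{equation}\label{eq:flow}
f\circ\phi_t\leq e^tf\qquad\text{for }t\geq0 .
\end{equation}

\subsection{Homogeneous sections}
By a \emph{tensor bundle} we mean a bundle $E$ built from the holomorphic cotangent bundle $T^*$ and from $K_M^{-1}$ by tensor products, symmetric powers and exterior powers. It carries the metric and connection induced by $g$. An endomorphism $B$ of $T^{1,0}M$ acts on $T^*$ by $\alpha\mapsto\alpha\circ B$, on $K_M^{-1}$ by $-\tr_\C B$, and on $E$ as a derivation. We write $B\cdot u$ for this action. The identity acts as multiplication by an integer $p$, the \emph{order} of $E$. Thus $\Lambda^{p,0}$ has order $p$ and $K_M^{-q}$ has order $-qm$.

A holomorphic section $u$ of $E$ satisfies
\begin{equation}\label{eq:lie}
\Delta u=\Ric\cdot u,\qquad\LL_Xu=\n_Xu+\n\n f\cdot u,\qquad\LL_{JX}u=\sqrt{-1}\,\LL_Xu ,
\end{equation}
where $\Delta$ is the rough Laplacian. We call $u$ \emph{homogeneous of degree} $\delta\in\mathbb R$ if it is holomorphic and $\LL_Xu=\frac{\delta+p}2u$. On $\C^m$ this means that the coefficients of $u$ are homogeneous polynomials of degree $\delta$. For such a section, \eqref{eq:soliton} and \eqref{eq:lie} give
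\begin{equation}\label{eq:eigen}
\Delta_fu=-\frac\delta2u .
\end{equation}

We call $u$ \emph{tempered} if $\log(1+|u|^2)\in L^1(\nu)$. Sections of polynomial growth are tempered. This weak condition is enough for the Bochner method.

\begin{lem}\label{lem:bochner}
Let $W\not\equiv0$ be a finite tuple of tempered homogeneous sections of a tensor bundle, each of degree at most $\delta$. Where $W\neq0$, let $\n^\perp W$ be the part of $\n W$ orthogonal to the complex line spanned by $W$. Then $\delta\geq0$ and
\[
\int_M\frac{|\n^\perp W|^2}{|W|^2}\,d\nu\leq\frac\delta2 .
\]
If $\delta=0$, then $W$ is parallel.
\end{lem}

\begin{proof}
By \eqref{eq:eigen}, $\Delta_f|W|^2\geq2|\n W|^2-\delta|W|^2$. Where $W\neq0$, write $\n W=\alpha\otimes W+\n^\perp W$. Since $W$ is holomorphic, $\alpha$ is a $(1,0)$-form, so $|\mathrm{Re}\,\alpha|^2=\frac12|\alpha|^2$. It follows that
\[
\big|\n|W|^2\big|^2=2|W|^2\big(|\n W|^2-|\n^\perp W|^2\big).
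\]
For $\epsilon>0$, the function $h=\log(\epsilon+|W|^2)$ therefore satisfies
\[
\Delta_fh\geq\frac{2\epsilon|\n W|^2+2|W|^2|\n^\perp W|^2}{(\epsilon+|W|^2)^2}-\frac{\delta|W|^2}{\epsilon+|W|^2}.
\]

Let $\chi$ be a smooth nonincreasing function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\eta_R=\chi(f/R)$. By \eqref{eq:identities}, $\Delta_f\eta_R$ is bounded uniformly in $R\geq1$ and is supported in $\{f\geq R\}$. Since $h\in L^1(\nu)$,
\[
\int\eta_R\Delta_fh\,d\nu=\int h\Delta_f\eta_R\,d\nu\to0\qquad\text{as }R\to\infty .
\]
Hence
\[
\int_M\frac{2\epsilon|\n W|^2+2|W|^2|\n^\perp W|^2}{(\epsilon+|W|^2)^2}\,d\nu\leq\delta\int_M\frac{|W|^2}{\epsilon+|W|^2}\,d\nu .
\]
This shows that $\delta\geq0$, and that $\n W=0$ if $\delta=0$. Letting $\epsilon\to0$ gives the stated estimate.
\end{proof}

\subsection{The Wronskian inequality}
Let $V$ be an $N$-dimensional space of holomorphic sections of a tensor bundle $E$. For $x\in M$, let $F_j(x)\subset V$ consist of the sections vanishing to order at least $j$ at $x$. Put $G_j=\Sym^jT^*\otimes E$. The leading Taylor coefficient defines a map
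\[
\iota_j:F_j(x)\to(G_j)_x,\qquad u\mapsto\n^ju(x),
\]
with kernel $F_{j+1}(x)$. Let $n_j$ be the maximum over $x$ of the codimension of $F_{j+1}(x)$, and put $\rho_j=n_j-n_{j-1}$, with $n_{-1}=0$. By the identity theorem, $n_\ell=N$ for some $\ell$.

The set $U$ where all these maxima are attained is the complement of a proper analytic subset. Over $U$ the $F_j$ are holomorphic subbundles of the trivial bundle $V$, and $F_j/F_{j+1}$ has rank $\rho_j$. In particular,
\begin{equation}\label{eq:ranks}
\sum_j\rho_j=N,\qquad\rho_j\leq\rank(E)\binom{m-1+j}{j}.
\end{equation}

\begin{prop}\label{prop:wronskian}
Suppose that $V$ has a basis $u_1,\dots,u_N$ of tempered homogeneous sections, of degrees $\delta_1,\dots,\delta_N$. Then
\[
\sum_{k=1}^N\delta_k\geq\sum_jj\rho_j .
\]
If equality holds, then $U=M$.
\end{prop}

\begin{proof}
Give $V$ the inner product in which the $u_k$ are orthonormal, and let $p$ be the order of $E$.

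\emph{Step 1: the partial Wronskians.} Let $T_j=\bigotimes_{i\leq j}\bigwedge^{\rho_i}G_i$. This is a tensor bundle of order $n_jp+\sum_{i\leq j}i\rho_i$. Over $U$, define $W_j$ to be the composition
\[
{\textstyle\bigwedge^{n_j}}V\longrightarrow\det(V/F_{j+1})\cong\bigotimes_{i\leq j}\det(F_i/F_{i+1})\longrightarrow T_j,
\]
where the last map is induced by the $\iota_i$. Then $W_j$ has no zeros on $U$, and
\begin{equation}\label{eq:Wbound}
|W_j|\leq\prod_{i\leq j}\|\iota_i\|^{\rho_i}.
\end{equation}

Take local holomorphic coordinates and a local holomorphic frame of $E$. Consider the matrix $(\pd^\beta u_k^a)$, with rows indexed by $(\beta,a)$ and columns by $k$. Up to constant factors, the components of $W_j$ are its $n_j\times n_j$ minors having exactly $\rho_i$ rows with $|\beta|=i$ for each $i\leq j$. Indeed, in a basis of $V$ adapted to the flag $F_\bullet(x)$, such a minor vanishes if one of its columns comes from $F_{j+1}(x)$. Otherwise it is block triangular, and its diagonal blocks are minors of the $\iota_i$. Hence $W_j$ extends holomorphically to $M$.

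The construction commutes with the biholomorphisms $\phi_t$, which preserve $V$. For a set $I$ of $n_j$ indices, the section $W_j(\bigwedge_{k\in I}u_k)$ of $T_j$ is therefore an eigensection of $\LL_X$ with eigenvalue $\frac12\sum_{k\in I}(\delta_k+p)$. So it is homogeneous of degree
\begin{equation}\label{eq:Wdegree}
\sum_{k\in I}\delta_k-\sum_{i\leq j}i\rho_i .
\end{equation}
We regard $W_j$ as the tuple of these sections.

\emph{Step 2: passing from $j$ to $j+1$.} Over $U$, let $\Theta_j:F_{j+1}\to T^*\otimes(V/F_{j+1})$ be the second fundamental form, $\Theta_j(\sigma)=d\sigma\bmod F_{j+1}$. We claim that
\begin{equation}\label{eq:sff}
\|\iota_{j+1}\|\leq C\|\iota_j\|\,|\Theta_j|,\qquad|\Theta_j|\leq C\frac{|\n^\perp W_j|}{|W_j|},
\end{equation}
with $C$ independent of the point.

Let $\sigma=\sum c_k(x)u_k$ be a local holomorphic section of $F_{j+1}$. This means that $\sum_kc_k\,\pd^\beta u_k=0$ for $|\beta|\leq j$. Differentiating in the coordinate $z^b$ gives
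\[
\sum_k(\pd_bc_k)\,\pd^\beta u_k=-\sum_kc_k\,\pd_b\pd^\beta u_k .
\]
For $|\beta|<j$ the right side vanishes, so $\pd_b\sigma=\sum(\pd_bc_k)u_k$ lies in $F_j$. For $|\beta|=j$ the identity says that
\[
\iota_{j+1}(\sigma)(\pd_b,\cdot)=-\iota_j(\pd_b\sigma).
\]
Since $\iota_j$ vanishes on $F_{j+1}$, the first inequality follows.

Locally on $U$ we can write $W_j=\xi\otimes\zeta$. Here $\xi$ is the $\bigwedge^{n_j}V^*$-valued Pl\"ucker vector of the annihilator of $F_{j+1}$, and $\zeta$ is a nonvanishing section of $T_j$. Then
\[
\n^\perp W_j=d^\perp\xi\otimes\zeta+\xi\otimes\n^\perp\zeta,
\]
and the two terms are orthogonal. The Pl\"ucker embedding is isometric, so $|d^\perp\xi|/|\xi|=|\Theta_j|$. This gives the second inequality.

\emph{Step 3: integrability.} We show by induction that $\log^+\|\iota_j\|\in L^1(\nu)$. For $j=0$ this holds because the $u_k$ are tempered. Suppose it holds for all $i\leq j$. Then $W_j$ is tempered by \eqref{eq:Wbound}. Lemma \ref{lem:bochner} and \eqref{eq:sff} show that $|\Theta_j|\in L^2(\nu)$, and hence that
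\[
\log^+\|\iota_{j+1}\|\leq C+\log^+\|\iota_j\|+|\Theta_j|\in L^1(\nu).
\]

\emph{Step 4: conclusion.} The full Wronskian $W_\ell$ is a single nonzero tempered homogeneous section. By \eqref{eq:Wdegree} its degree is $\sum\delta_k-\sum j\rho_j$, and this is nonnegative by Lemma \ref{lem:bochner}.

If the degree is zero, then $W_\ell$ is parallel, so it has no zeros. At every point, some $N\times N$ minor with $\rho_i$ rows of order $i$ is then nonzero. Its rows of order at most $j$ are linearly independent, so $F_{j+1}(x)$ has codimension $n_j$ for every $j$. Thus $U=M$.
\end{proof}

\begin{cor}\label{cor:riesz}
For linearly independent tempered homogeneous sections of $E$, of degrees $\delta_1,\dots,\delta_N$, and for every $s>0$,
\begin{equation}\label{eq:riesz}
\sum_k(s-\delta_k)_+\leq\rank(E)\sum_{\alpha\in\N^m}(s-|\alpha|)_+ .
\end{equation}
In particular, if all $\delta_k\leq d$ and $s>d$ is a positive integer, then
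\begin{equation}\label{eq:N}
N\leq\frac{\rank(E)}{s-d}\binom{m+s}{m+1}.
\end{equation}
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:wronskian} to the span of the sections with $\delta_k<s$. Together with \eqref{eq:ranks}, it gives
\begin{equation}\label{eq:chain}
\sum_k(s-\delta_k)_+\leq\sum_j(s-j)\rho_j\leq\rank(E)\sum_j(s-j)_+\binom{m-1+j}{j}.
\end{equation}
This is \eqref{eq:riesz}. For integer $s$, the last sum equals $\sum_{j<s}\binom{m+j}m=\binom{m+s}{m+1}$.
\end{proof}

\section{Dimension estimates}\label{sec:dimension}

\subsection{Growth order and degree}

\begin{lem}\label{lem:degree}
The space $\OO_d(\Lambda^{p,0})$ has a finite basis of homogeneous sections of degree at most $d$. If $\sup S<\infty$, then $\OO_d(K_M^{-q})$ has a finite basis of homogeneous sections of degree at most $d+q\sup S$.
\end{lem}

\begin{proof}
We first bound the degree $\delta$ of a nonzero homogeneous section $u\in\OO_d(E)$. By \eqref{eq:flow}, on each compact set we have $|u|\circ\phi_t\leq Ce^{dt/2}$ for $t\geq0$. For functions this gives $\delta\leq d$ at once.

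Let $E=\Lambda^{p,0}$ with $p\geq1$, and put $Q_t=\tr_g\phi_t^*g$. Since $\phi_t$ is holomorphic and $\n\n f$ is $J$-invariant,
\[
\pd_tQ_t=2\tr_g\phi_t^*(\n\n f)=2\Delta(f\circ\phi_t).
\]
Fix a nonzero function $0\leq\eta\in C_c^\infty(M)$. Integration by parts and \eqref{eq:flow} give $\int\eta Q_t\,dv\leq Ce^t$. On the support of $\eta$,
\[
e^{(\delta+p)t/2}|u|=|\phi_t^*u|\leq Ce^{dt/2}Q_t^{p/2}.
\]
Raising this to the power $2/p$ and integrating, we obtain
\[
e^{(\delta+p)t/p}\int\eta|u|^{2/p}dv\leq Ce^{(d+p)t/p}.
\]
Letting $t\to\infty$ gives $\delta\leq d$.

Let $E=K_M^{-q}$. Since $\dv X=m-S$, the real Jacobian of $\phi_t$ is at least $e^{(m-\sup S)t}$. Hence, on compact sets,
\[
e^{(\delta-qm)t}|u|^2=|\phi_t^*u|^2\leq Ce^{dt}e^{-q(m-\sup S)t},
\]
and $\delta\leq d+q\sup S$.

In each case, \eqref{eq:N} shows that the homogeneous sections in $\OO_d(E)$ span a finite dimensional space. It remains to see that they span $\OO_d(E)$. The flow of $JX$ fixes $o$, so its closure in the isometry group is a compact torus $\mathbb T$ of holomorphic isometries fixing $o$. For $u\in\OO_d(E)$ and a character $\chi$ of $\mathbb T$, the Fourier component
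\[
u_\chi=\int_{\mathbb T}\overline{\chi(\gamma)}\,\gamma^*u\,d\gamma
\]
lies in $\OO_d(E)$. It is homogeneous by the last identity in \eqref{eq:lie}. Nonzero components with different characters are linearly independent, so only finitely many are nonzero. Therefore $u$ is their sum.
\end{proof}

\subsection{Holomorphic $(p,0)$-forms}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\{u_k\}$ be a basis of $\OO_s(\Lambda^{p,0})$ consisting of homogeneous sections. Their degrees satisfy $\delta_k\geq0$ by Lemma \ref{lem:bochner}. For $t\leq s$, Lemma \ref{lem:degree} shows that $\OO_t(\Lambda^{p,0})$ lies in the span of the $u_k$ with $\delta_k\leq t$. Hence, by \eqref{eq:riesz},
\[
\int_0^s\dim\OO_t(\Lambda^{p,0})\,dt\leq\sum_k(s-\delta_k)_+\leq\binom mp\sum_{\alpha\in\N^m}(s-|\alpha|)_+ .
\]
The last expression is the right side of \eqref{eq:main}.

Suppose that equality holds for some $s>1$, and let $V$ be the span of the $u_k$ with $\delta_k<s$. Both inequalities in \eqref{eq:chain} are then equalities. So $\rho_0$ and $\rho_1$ take the largest values allowed by \eqref{eq:ranks}, and $U=M$. In particular $o\in U$.

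If $p\geq1$, it follows that the values $u_k(o)$ span $\Lambda_o^{p,0}$. Since $X(o)=0$, equations \eqref{eq:soliton} and \eqref{eq:lie} give
\[
-2\Ric\cdot u_k(o)=\delta_ku_k(o).
\]
Thus $\Ric$ acts on $\Lambda^{p,0}_o$ with nonpositive eigenvalues. The trace of this action is $\binom{m-1}{p-1}S(o)/2$, so $S(o)=0$ and $M$ is Gaussian.

If $p=0$, the differentials of the nonconstant $u_k$ span $T_o^*$. They are homogeneous of degree $\delta_k-1$. Proposition \ref{prop:wronskian}, applied to the span of $1$ and $u_k$, shows that $\delta_k-1\geq0$. The preceding argument, applied to the forms $du_k$, again gives $S(o)=0$.

Conversely, the two sides of \eqref{eq:main} coincide on the Gaussian shrinker.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forms}]
By Lemma \ref{lem:degree} and \eqref{eq:N} with $s=d+k$, for every integer $k\geq1$,
\[
\frac{\dim\OO_d(\Lambda^{p,0})}{\binom mp\binom{m+d}m}\leq\frac{m+d+k}{k(m+1)}\prod_{i=1}^{k-1}\Big(1+\frac m{d+i}\Big).
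\]
For $k=1$ the right side is $1+\frac d{m+1}$. Alternatively, choose $k$ so that $d=(k-1)m+b$ with $0\leq b<m$. Then $k(m+1)\geq d+1$, and the logarithm of the right side is at most
\[
\frac b{k(m+1)}+\frac{(k-1)m}{d+1}\leq\frac d{d+1}<1 .\qedhere
\]
\end{proof}

\subsection{Holomorphic sections of $K_M^{-q}$}

\begin{proof}[Proof of Corollary \ref{cor:anti}]
By Lemma \ref{lem:degree}, $\OO_d(K_M^{-q})$ has a basis of homogeneous sections of degree at most $\frac m{m+1}D$. Applying \eqref{eq:N} with $s=D+1$, we get
\[
\dim\OO_d(K_M^{-q})\leq\frac{m+1}{m+D+1}\binom{m+D+1}{m+1}=\binom{m+D}{m}.
\]
On $\mathbb{CP}^m$ we have $S=m$ and $K^{-q}=\OO(q(m+1))$, so equality holds for $d=0$.
\end{proof}

\section{The exact comparison for functions}\label{sec:exact}

We first show that the volume growth and the entropy bound the leading coefficient of $\dim\OO_t(M)$. The relation between the order of volume growth and the transcendence degree of the ring of functions is known from \cite[Proposition 7.2]{LZ26}. We need a quantitative inequality, which we prove directly.

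\begin{prop}\label{prop:volume}
Suppose that $\liminf_{t\to\infty}m!\,t^{-m}\dim\OO_t(M)\geq v>0$. Then $M$ has Euclidean volume growth, and $v\leq e^\mu$.
\end{prop}

\begin{proof}
By \eqref{eq:soliton}, the metric $|\cdot|^2e^{-f}$ on $K_M^{-1}$ has curvature form $\omega/2$, where $\omega$ is the K\"ahler form. For sections of $K_M^{-q}=K_M\otimes K_M^{-(q+1)}$ put
\[
\|\psi\|_q^2=\int_M|\psi|^2e^{-(q+1)f}dv .
\]
For some large $q_0$, the $L^2$ estimate on complete K\"ahler manifolds \cite{Dem82}, used with a logarithmic pole at $o$, produces a nonzero holomorphic section of $K_M^{-q_0}$. Taking a nonzero Fourier component, as in Lemma \ref{lem:degree}, we obtain a homogeneous section $\sigma\not\equiv0$ of $K_M^{-q_0}$. Let $\delta_0$ be its degree. Put $c=1+|\delta_0|/q_0$ and fix $R>c$.

\emph{Step 1: sections of low degree are concentrated in $\{f\leq R\}$.} Let $\psi$ be a homogeneous section of $K_M^{-q}$ whose degree $\delta$ satisfies
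\begin{equation}\label{eq:low}
\delta+m\leq(q+1)(R-1).
\end{equation}
By \eqref{eq:lie} and \eqref{eq:identities}, $X|\psi|^2=(\delta-qS)|\psi|^2$. For $\varrho=|\psi|^2e^{-(q+1)f}$ the scalar curvature then cancels, and
\[
\dv(\varrho X)=\big(\delta+m-(q+1)f\big)\varrho .
\]
Let $h=\min\{(f-R+1)_+,1\}$. Multiply the identity by $h\eta_{R'}$, where $\eta_{R'}$ is the cutoff from Lemma \ref{lem:bochner}, and integrate by parts. Since $X\eta_{R'}\leq0$ and $|\n f|^2\leq f$,
\[
\int h\eta_{R'}\big((q+1)f-\delta-m\big)\varrho\,dv\leq R\int_{\{f\leq R\}}\varrho\,dv .
\]
By \eqref{eq:low}, the factor in parentheses is nonnegative where $h>0$, and is at least $q+1$ on $\{f\geq R\}$. Letting $R'\to\infty$ gives
\begin{equation}\label{eq:conc}
\|\psi\|_q^2\leq\Big(1+\frac R{q+1}\Big)\int_{\{f\leq R\}}|\psi|^2e^{-(q+1)f}dv<\infty .
\end{equation}

\emph{Step 2: counting.} For large $k$, let $q=kq_0$ and $t=(q+1)(R-1)-m-k|\delta_0|$. By Lemma \ref{lem:degree}, the space $\sigma^k\OO_t(M)$ is spanned by homogeneous sections satisfying \eqref{eq:low}. Sections of different degrees are orthogonal, because the flow of $JX$ preserves $\|\cdot\|_q$. So this space has an orthonormal basis $\{\psi_i\}$ of such sections.

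We use the standard local bound for Bergman kernels (see \cite{Ber04}):
\[
\sum_i|\psi_i|^2e^{-(q+1)f}\leq(1+o(1))\Big(\frac q{4\pi}\Big)^m\qquad\text{as }q\to\infty,
\]
uniformly on compact sets. To see it, choose holomorphic coordinates in which $g$ is Euclidean at the given point, and a frame of $K_M^{-1}$ in which $|\cdot|^2e^{-f}$ has weight $e^{-|z|^2/4+O(|z|^3)}$. The mean value inequality on the ball of radius $q^{-2/5}$ bounds every unit section at that point by the right side. The left side is the supremum over unit sections of the space, so the bound follows.

Summing \eqref{eq:conc} over the basis, we get
\[
\dim\OO_t(M)\leq(1+o(1))\Big(\frac q{4\pi}\Big)^m\Vol\{f\leq R\}.
\]
As $k\to\infty$ we have $t/q\to R-c$. Hence
\[
\Vol\{f\leq R\}\geq v\,(4\pi)^m\frac{(R-c)^m}{m!}\qquad\text{for all }R>c .
\]
In particular the volume growth is Euclidean. Moreover,
\[
Z(s)=s\int_0^\infty e^{-sR}\Vol\{f\leq R\}\,dR\geq v(4\pi)^me^{-cs}s^{-m}.
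\]
For $s<1$, Lemma \ref{lem:Z} gives $Z(s)\leq(4\pi)^me^\mu s^{-m}$. Letting $s\to0$, we obtain $v\leq e^\mu$.
\end{proof}

The proof of Theorem \ref{thm:exact} uses two further known results.
\begin{itemize}
\item Yokota's gap theorem \cite{Yok09,Yok12}: there is $\epsilon_n>0$ such that every complete non-Gaussian gradient Ricci shrinker of dimension $n$ satisfies $e^\mu\leq1-\epsilon_n$.
\item Khovanskii's theorem \cite{Kho92}: if $\Gamma\subset\mathbb Z^m$ is finite and $\Gamma-\Gamma$ generates $\mathbb Z^m$, then the $k$-fold sum $\Gamma+\dots+\Gamma$ has $k^m\Vol(\mathrm{conv}\,\Gamma)+o(k^m)$ elements.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We assume that $M$ is not Gaussian and prove the strict inequality. Let $V=\OO_d(M)$ and $N=\dim V$. By Lemma \ref{lem:degree}, $V$ has a basis of homogeneous functions of degrees $\delta_k\leq d$, and we may take one of them to be constant. We keep the notation of Section \ref{sec:wronskian} and fix $x\in U$. Note that $\rho_1$ is the rank on $U$ of the map $M\to\C^N$ defined by this basis.

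\emph{Case 1: $\rho_1<m$.} By the constant rank theorem, there are coordinates near $x$ in which all functions of $V$ depend only on $z^1,\dots,z^{m-1}$. So $\rho_j$ is at most the number of monomials of degree $j$ in $m-1$ variables. The constant function has degree $0$, and Proposition \ref{prop:wronskian} gives
\[
\begin{split}
N+d&\leq\sum_k(d+1-\delta_k)\leq\sum_j(d+1-j)\rho_j\\
&\leq\sum_{\alpha\in\N^{m-1}}(d+1-|\alpha|)_+=\binom{m+d}{m}.
\end{split}
\]
This proves the strict inequality for every $d\geq1$.

\emph{Case 2: $\rho_1=m$.} Choose coordinates centered at $x$ and a monomial order refining the total degree. Let $\Gamma\subset\N^m$ be the set of exponents of the lowest terms of the nonzero elements of $V$. Then $\Gamma$ has $N$ elements, of which $\rho_j$ have total degree $j$. In particular it contains $0$ and the standard basis vectors. By Proposition \ref{prop:wronskian},
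\begin{equation}\label{eq:mean}
\sum_{\beta\in\Gamma}|\beta|\leq Nd .
\end{equation}

Let $P$ be the convex hull of $\Gamma$. Products of $k$ elements of $V$ lie in $\OO_{kd}(M)$, and every element of the $k$-fold sum of $\Gamma$ is the lowest exponent of such a product. By Khovanskii's theorem, the hypothesis of Proposition \ref{prop:volume} holds with $v=m!\,d^{-m}\Vol(P)>0$. So $M$ has Euclidean volume growth, which settles the theorem when it does not. By the gap theorem we also obtain
\begin{equation}\label{eq:volP}
\Vol(P)\leq(1-\epsilon_{2m})\frac{d^m}{m!}.
\end{equation}

Suppose now that $N\geq d^m/m!$. We derive a contradiction for large $d$. All constants below depend only on $m$.

By \eqref{eq:mean}, at least $d^m/(2\,m!)$ points of $\Gamma$ lie in the simplex $\{\beta\geq0,\ |\beta|\leq2d\}$. A slab of width $w$ contains at most $C(w+1)d^{m-1}$ lattice points of this simplex. So for large $d$, the width of $P$ in every direction is at least $c_1d$. By John's theorem, $P$ contains a ball of radius $c_2d$.

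The unit cubes centered at the points of $\Gamma$ have disjoint interiors and lie within distance $\sqrt m/2$ of $P$. They are therefore contained in the dilate of $P$ by the factor $1+C/d$ about the center of that ball. Together with \eqref{eq:volP}, this gives
\[
N\leq\Big(1+\frac Cd\Big)^m(1-\epsilon_{2m})\frac{d^m}{m!}<\frac{d^m}{m!}
\]
once $d\geq d_0(m)$, a contradiction. Thus $N<d^m/m!<\binom{m+d}m$ for all $d\geq d_0(m)$.
\end{proof}

\begin{remark}\label{rem:example}
The restriction to integer $d$ in \eqref{eq:exact} is needed. The total space of $\OO(-1,-1)$ over $\mathbb{CP}^1\times\mathbb{CP}^1$ carries an asymptotically conical K\"ahler Ricci shrinker of Calabi type \cite{DW11}, with $m=3$. The four functions that are linear on the fibers have a common degree $\delta$, which is also their growth order.

Let $y\geq1$ be the moment map of the circle action on the fibers, normalized so that the reduced K\"ahler class is $4\pi y\,c_1(\OO(1,1))$. Then $f=3+\delta(y-2)$, and the volume measure pushes forward to a multiple of $y^2dy$. The identity $\int(f-3)e^{-f}dv=0$ becomes
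\[
\int_1^\infty(y-2)y^2e^{-\delta y}dy=0,\qquad\text{that is,}\qquad\delta^3+\delta^2-2\delta-6=0 .
\]
Hence $1<\delta<2$, and $\dim\OO_\delta(M)\geq5>4=\dim\OO_\delta(\C^3)$.
\end{remark}

\end{document}
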